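\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Exact stability of vortices at a Zeeman-induced topological interface in a spinor Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-uniform Zeeman shifts can divide a spin-1 Bose--Einstein condensate into polar and ferromagnetic regions. Simulations for selected parameters indicate that some vortices can cross this topological interface, or end on it, without decaying. We prove stability and instability for planar interfaces of arbitrary profile and width, working with exact solutions of the three-dimensional Gross--Pitaevskii equations. Under explicit conditions on the shifts, a terminating half-quantum vortex, a crossing half-quantum vortex and a terminating ferromagnetic vortex are energetically stable against all small perturbations of the spinor. For polar interactions, every axisymmetric two-component vortex that winds in both components is unstable to splitting. In a wide rotating cylinder of radius $R$, the half-quantum vortices become strict local energy minima at a frequency asymptotic to $\hbar/MR^2$, whatever the interface. The main tool is an identity that writes the energy of spin-exchange perturbations as a sum of squares.
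\end{abstract}

\section{Introduction}

When two phases with different broken symmetries are in coherent contact, a vortex that reaches their common boundary has to end there or continue as a defect of another kind. Such topological interfaces have been studied in superfluid $^3$He, where they also serve as models of strings ending on cosmic domain walls~\cite{volovik,finne}. Topology decides which connections are possible. Whether they survive depends on the energy of the core, where the order parameter leaves both ground-state manifolds.

Spinor Bose--Einstein condensates (BECs)~\cite{ku} allow such cores to be prepared and imaged~\cite{seo,weiss}. Borgh and Ruostekoski proposed to join the polar and ferromagnetic (FM) phases of a spin-1 BEC by modulating the scattering lengths~\cite{br}. Borgh, Lovegrove and Ruostekoski~\cite{blr} then showed that non-uniform Zeeman shifts suffice. They constructed trial spinors for a range of defect connections and relaxed them numerically in a rotating harmonic trap. Later work followed vortex dipoles through a phase boundary~\cite{kaneda} and extended the constructions and simulations to spin 2~\cite{baio}. To our knowledge, all conclusions about the stability of these defects rest on simulations at particular parameter values.

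Proofs exist for simpler models. The stability of the scalar Ginzburg--Landau vortex is classical~\cite{ll,mironescu,dfk}, and its global minimality in a disc and the classification of stable planar solutions were obtained recently~\cite{clwy,lz}. For two coupled fields, Alama and Gao~\cite{ag} showed that the stability of a planar vortex with unit winding in both depends on the sign of the coupling. Ignat and Nguyen~\cite{in} proved local minimality of a vortex whose core is filled by a second, real field. These results concern constant coefficients and profiles that depend only on the radius, and the models have no spin-exchange collisions. At an interface the core changes along the vortex line, and spin exchange opens decay channels that are gapless when the Zeeman shifts vanish.

Here we treat both effects exactly. We show that the vortices in table~\ref{tab} exist as stationary states and determine their stability. The Zeeman profiles need not be weak, monotonic or slowly varying. The interactions are restricted only by inequalities that $^{23}$Na and $^{87}$Rb satisfy with a wide margin.

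For polar interactions, the terminating half-quantum vortex is stable for every non-positive quadratic shift. The half-quantum vortex that continues as a singular FM vortex is stable whenever the sublevel $0$ lies highest. The singly quantized vortex is always unstable to splitting. For FM interactions and vanishing linear shift, the singular vortex that ends on the interface is stable for every non-negative quadratic shift. We also find the sharp rotation frequency at which a wide container holds a half-quantum vortex, and extend the polar results to arbitrary spin.

Our treatment of core displacements adapts the factorization by translation modes and the sign arguments of~\cite{mironescu,dfk,gs,ag,in}. The new ingredient that controls spin exchange is the identity~(\ref{sos}), which serves both interaction regimes. Our condensate is confined radially by a flat container, in place of the harmonic trap of~\cite{blr}, and we do not treat the coreless vortices and monopoles considered there.

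\section{Zeeman-induced interface in the spin-1 BEC}

We use units $\hbar=2M=1$, where $M$ is the atomic mass, and cylindrical coordinates $(\rho,\varphi,z)$. The condensate fills the region $\rho<R$, $0<z<L$, which we call a slab when $R=\infty$. No boundary values are prescribed, so stationary states obey Neumann conditions. The grand-canonical energy of $\Psi=(\psi_+,\psi_0,\psi_-)^T$ is~\cite{ku}
\begin{equation}\label{K}
K=\int\Big[|\nabla\Psi|^2+(V-\mu)n+\frac{c_0}{2}n^2+\frac{c_2}{2}|\mathbf F|^2-pF_z+q\big(|\psi_+|^2+|\psi_-|^2\big)\Big].
\end{equation}
Here $n=\Psi^\dagger\Psi$, and the spin density has components $F_z=|\psi_+|^2-|\psi_-|^2$ and $F_x+iF_y=\sqrt2(\psi_+^*\psi_0+\psi_0^*\psi_-)$, so that
\begin{equation}\label{F2}
|\mathbf F|^2=n^2-|\psi_0^2-2\psi_+\psi_-|^2 .
\end{equation}
The axial trap $V$ and the linear and quadratic shifts $p$ and $q$ are Lipschitz functions of $z$. Either sign of $q$ can be produced by microwave dressing~\cite{gerbier}.

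In both interaction regimes our states are built from two fields $u_1,u_2$, on which $K$ reduces to
\begin{equation}\label{E}
E=\int\Big[\sum_j\big(|\nabla u_j|^2+V_j|u_j|^2\big)+\frac12\sum_{i,j}g_{ij}|u_i|^2|u_j|^2\Big],
\end{equation}
with $g_{11}=g_{22}=g$, $g_{12}=g_{21}=g-\gamma>0$ and $\gamma=2|c_2|$. The matrix $g_{ij}$ is positive definite.

\emph{Polar interactions:} We assume $c_0>c_2>0$ and $p\ge0$. Set $\psi_0=0$, $u_1=\psi_m$ and $u_2=\psi_{-m}$, where $m=\pm1$. Then
\begin{equation}
g=c_0+c_2,\qquad V_1=V-\mu+q-mp,\qquad V_2=V-\mu+q+mp .
\end{equation}
The spinor is polar where $|u_1|=|u_2|$ and FM where one field vanishes. An interface forms as $p$ rises from zero to above $c_2n$~\cite{blr}.

\emph{FM interactions:} We assume $c_2<0$, $c_0>2|c_2|$, $p=0$ and $q\ge0$. Every spinor can be written uniquely as
\begin{equation}\label{param}
\psi_+=\frac{u_1^*+is^*}{\sqrt2},\qquad \psi_0=u_2+it,\qquad \psi_-=\frac{u_1+is}{\sqrt2},
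\end{equation}
with $u_1,s$ complex and $u_2,t$ real. The density and the kinetic energy are sums over these four fields, and
\begin{equation}\label{singlet}
\psi_0^2-2\psi_+\psi_-=u_2^2-|u_1|^2+|s|^2-t^2+2i\big(u_2t-\mathrm{Re}\,u_1^*s\big).
\end{equation}
For $s=t=0$, (\ref{F2}) gives~(\ref{E}) with
\begin{equation}
g=c_0,\qquad V_1=V-\mu+q,\qquad V_2=V-\mu .
\end{equation}
Now $|\mathbf F|=2|u_1u_2|$, so the spinor is FM where $|u_1|=|u_2|$ and polar where $u_1=0$. An interface forms as $q$ rises from zero to above $2|c_2|n$~\cite{blr}. In this regime we also allow a pinning beam, $q=q(z)+W(\rho)$, where $W$ is smooth, compactly supported and non-increasing. It is needed only in Result~3(c).

Since $K$ is even in the omitted fields, $\psi_0$ or $(s,t)$, the stationary points of $E$ used below solve the full Gross--Pitaevskii equations.

The vortex-free interface is the minimizer of $E$ per unit area, with $W=0$, among non-negative fields depending only on $z$. We denote it by $(\bar f_1,\bar f_2)$. It is unique, because $E$ is strictly convex in the densities. By the maximum principle each $\bar f_j$ is either positive or identically zero. We assume throughout that both are positive, since otherwise there is no interface. On the side where the local-density approximation would empty one field, that field is evanescent.

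\section{Exact vortex states at the interface}

We look for vortices perpendicular to the interface,
\begin{equation}\label{ansatz}
u_j=f_j(\rho,z)e^{i\ell_j\varphi},\qquad \ell_j\in\mathbb Z ,
\end{equation}
taking $(\ell_1,\ell_2)=(1,0)$ for FM interactions. The amplitudes obey
\begin{equation}\label{GP}
H_jf_j=0,\qquad H_j=-\nabla^2+\frac{\ell_j^2}{\rho^2}+U_j,\qquad U_j=V_j+\sum_ig_{ij}f_i^2 .
\end{equation}
A prime denotes $\partial_\rho$, and $C$ denotes constants independent of $R$.

\medskip
\noindent\textbf{Result 1.} \emph{For all sufficiently large $R$, and for $R=\infty$, (\ref{GP}) has a unique solution such that $f_j/\rho^{|\ell_j|}$ is regular and positive up to the axis and, in the slab, $f_j\to\bar f_j$ as $\rho\to\infty$. It has the following properties.}

\emph{(a) For $\rho\ge1$, $f_j-\bar f_j$ and its first and second derivatives are bounded by $C/\rho^2$. As $R\to\infty$ the solution converges to that of the slab, locally in $C^2$.}

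\emph{(b) If $(\ell_1,\ell_2)=(1,0)$, then $f_1'>0>f_2'$ for $0<\rho<R$.}

\emph{(c) If $(\ell_1,\ell_2)=(1,0)$ and $V_1\ge V_2$, then $f_1<f_2$ everywhere.}
\medskip

The proof is given in appendix~\ref{appA}. The solutions realize the following connections from~\cite{blr}.

\emph{Terminating half-quantum vortex:} Take polar interactions, windings $(1,0)$ and $m=-1$. Far from the axis the circulation is $\bar f_1^2/(\bar f_1^2+\bar f_2^2)$ quanta. It falls from $1/2$ in the polar limit to $0$ in the FM limit.

\emph{Crossing half-quantum vortex:} For $m=+1$ the circulation rises from $1/2$ to $1$, and the defect continues as a singular FM vortex.

\emph{Crossing singly quantized vortex:} The windings $(1,1)$ give one quantum of circulation on both sides.

\emph{Terminating singular FM vortex:} For FM interactions, (\ref{param}) gives the spinor $(f_1e^{-i\varphi}/\sqrt2,\,f_2,\,f_1e^{i\varphi}/\sqrt2)^T$. This is a radial spin disgyration whose polar core opens into a vortex-free polar region.

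\begin{table}[tb]
\centering\small
\caption{Vortices at the interface and their stability in the slab. The second column gives the windings of $(\psi_+,\psi_0,\psi_-)$, with a dot for an empty sublevel. The inequalities are to hold for all $z$.}
\label{tab}
\medskip
\begin{tabular}{lllll}
\hline
Interactions & Windings & Polar limit & FM limit & Outcome\\
\hline
Polar & $(0,\cdot,1)$ & Half-quantum & Vortex free & Stable if $q\le0$\\
Polar & $(1,\cdot,0)$ & Half-quantum & Singular & Stable if $q\le-p$\\
Polar & $(1,\cdot,1)$ & Singly quantized & Singular & Unstable\\
Polar & $(\ell_+,\cdot,\ell_-)$ & \multicolumn{2}{l}{Any connection with $\ell_+\ell_-\neq0$} & Unstable\\
FM, $p=0$ & $(-1,0,1)$ & Vortex free & Singular & Stable if $q\ge0$\\
\hline
\end{tabular}
\end{table}

\section{Energetic stability}

We call a state stable if the second-order change of $K$ is non-negative for every compactly supported $H^1$ perturbation of the three spinor components, and unstable otherwise. We begin with the slab, where no side wall attracts the vortex and only the defect itself is tested.

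\medskip
\noindent\textbf{Result 2.} \emph{Let $R=\infty$.}

\emph{(a) For polar interactions, the terminating half-quantum vortex is stable if $q\le0$, and the crossing half-quantum vortex is stable if $q\le-p$.}

\emph{(b) For polar interactions, every vortex~(\ref{ansatz}) with $\ell_1\ell_2\ne0$ is unstable.}

\emph{(c) For FM interactions, the terminating singular vortex is stable for every profile $q\ge0$.}
\medskip

Because $K$ is even in the omitted fields, its second-order change is the sum of two independent parts. One is the second-order change $Q$ of $E$. The other contains $\psi_0$ or $(s,t)$, and we call it the spin-exchange part. We repeatedly use integration by parts in the form
\begin{equation}\label{picone}
\int|\nabla(y\alpha)|^2=\int\big(y^2|\nabla\alpha|^2-\alpha^2y\nabla^2y\big).
\end{equation}
In particular $\int aH_ja=\int f_j^2|\nabla(a/f_j)|^2\ge0$. A line has zero capacity, so it suffices to prove inequalities for smooth perturbations that vanish near the axis.

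\subsection{Perturbations of the two populated fields}\label{sec:two}

Writing $\delta u_j=e^{i\ell_j\varphi}(a_j+ib_j)$ with real $a_j,b_j$, we have
\begin{equation}\label{Q}
Q=\int\Big[\sum_j\Big(a_jH_ja_j+b_jH_jb_j+\frac{4\ell_j}{\rho^2}a_j\partial_\varphi b_j\Big)+2\sum_{i,j}g_{ij}f_if_ja_ia_j\Big].
\end{equation}
The angular harmonics $k$ of $a_j,b_j$ decouple. For $k=0$ the mixed term is absent. Hence $Q\ge0$ for any $R$, with equality only for constant phase rotations, $a_j=0$ and $b_j\propto f_j$.

Each $k\ge1$ consists of the perturbation $(a_j\cos k\varphi,\,-b_j\sin k\varphi)$, where $a_j,b_j$ now depend on $(\rho,z)$, and of an independent rotated copy. Each copy contributes $\pi Q_k$, where
\begin{equation}\label{Qk}
Q_k=\int\Big[\sum_j\Big(a_jH_ja_j+b_jH_jb_j+\frac{k^2(a_j^2+b_j^2)-4k\ell_ja_jb_j}{\rho^2}\Big)+2\sum_{i,j}g_{ij}f_if_ja_ia_j\Big].
\end{equation}
Integrals for a single harmonic carry the measure $\rho\,d\rho\,dz$. The translation $\tau=\partial_x(u_1,u_2)$ has $k=1$, $a_j=f_j'$ and $b_j=\ell_jf_j/\rho$. From~(\ref{GP}),
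\begin{align}
\Big(H_j+\frac1{\rho^2}\Big)f_j'+2f_j\sum_ig_{ij}f_if_i'&=\Big(\frac{2\ell_j^2}{\rho^3}-\delta_{j1}W'\Big)f_j,\label{tr1}\\
\Big(H_j+\frac1{\rho^2}\Big)\frac{f_j}{\rho}&=\frac{2f_j'}{\rho^2}.\label{tr2}
\end{align}
No derivative of the interface profile appears in these equations.

Now let $(\ell_1,\ell_2)=(1,0)$ and $R=\infty$. By Result~1(b) we may put $a_j=f_j'\alpha_j$ and $b_1=f_1\beta/\rho$. Equations~(\ref{picone}), (\ref{tr1}) and~(\ref{tr2}) then give
\begin{align}
Q_1=\int\Big[&f_1'^2|\nabla\alpha_1|^2+f_2'^2|\nabla\alpha_2|^2+\frac{f_1^2}{\rho^2}|\nabla\beta|^2+f_2^2\Big|\nabla\frac{b_2}{f_2}\Big|^2+\frac{b_2^2}{\rho^2}\nonumber\\
&+\frac{2f_1f_1'}{\rho^3}(\alpha_1-\beta)^2-2g_{12}f_1f_2f_1'f_2'(\alpha_1-\alpha_2)^2-W'f_1f_1'\alpha_1^2\Big].\label{Q1}
\end{align}
Every term is non-negative, since $f_1'>0>f_2'$. The sum vanishes only for multiples of $\tau$ if $W\equiv0$, and only for zero otherwise. For the higher harmonics, $4a_1b_1\le2(a_1^2+b_1^2)$ gives
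\begin{equation}\label{high}
Q_k\ge Q_1+(k-1)^2\sum_j\int\frac{a_j^2+b_j^2}{\rho^2}.
\end{equation}
Thus $Q\ge0$ for all three vortices in Result~2(a) and~(c). This includes arbitrary bending of the vortex line.

\subsection{An identity for spin exchange}

In both regimes the spin-exchange part will reduce to the form
\begin{align}
\mathcal M[A,B;r_1,r_2]=\int\Big[&|\nabla A|^2+|\nabla B|^2+(U_2+r_1)A^2+(U_2+r_2)B^2\nonumber\\
&+\gamma f_1^2(A^2+B^2)-2\gamma f_1f_2AB\Big]\label{M}
\end{align}
on real functions of $(\rho,z)$, where the two potentials satisfy
\begin{equation}\label{split}
r_1+r_2=\rho^{-2}+V_1-V_2 .
\end{equation}
When $f_1<f_2$ the second line of~(\ref{M}) is indefinite. There is also no margin for a rough estimate, because without Zeeman shifts the spin rotations are exact zero modes.

\medskip
\noindent\textbf{Lemma.} \emph{Let $(\ell_1,\ell_2)=(1,0)$ and $V_1\ge V_2$, with $R$ finite or infinite, and assume~(\ref{split}). Put}
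\[
h=\frac{f_1}{f_2},\quad \alpha=\frac{A}{f_2},\quad \beta=\frac{B}{f_2},\quad X=\frac{\alpha-h\beta}{1-h^2},\quad Y=\frac{\beta-h\alpha}{1-h^2}.
\]
\emph{Then}
\begin{equation}\label{sos}
\mathcal M=\int f_2^2\Big[|\nabla\alpha-Y\nabla h|^2+|\nabla\beta-X\nabla h|^2+(1-h^2)\big(r_1X^2+r_2Y^2\big)\Big].
\end{equation}
\emph{In particular $\mathcal M\ge0$ whenever $r_1,r_2\ge0$.}
\medskip

To prove this, note that $h<1$ by Result~1(c). The two equations~(\ref{GP}) combine to
\begin{equation}\label{heq}
-\nabla\cdot(f_2^2\nabla h)+(r_1+r_2)f_2^2h=\gamma f_2^4h(1-h^2).
\end{equation}
Define
\[
\Phi(h,\alpha,\beta)=\frac{h(\alpha^2+\beta^2)-2\alpha\beta}{1-h^2}.
\]
The second line of~(\ref{M}) equals $\Phi$ times the right-hand side of~(\ref{heq}). We substitute the left-hand side, integrate by parts, and apply~(\ref{picone}) with $y=f_2$ to the first line. This gives
\begin{equation}\label{mid}
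\mathcal M=\int f_2^2\Big[|\nabla\alpha|^2+|\nabla\beta|^2+\nabla h\cdot\nabla\Phi+r_1(\alpha^2+h\Phi)+r_2(\beta^2+h\Phi)\Big].
\end{equation}
Direct calculation shows that $\alpha^2+h\Phi=(1-h^2)X^2$ and $\beta^2+h\Phi=(1-h^2)Y^2$, and that
\[
\frac{\partial\Phi}{\partial\alpha}=-2Y,\qquad
\frac{\partial\Phi}{\partial\beta}=-2X,\qquad
\frac{\partial\Phi}{\partial h}=\frac{(1+h^2)(\alpha^2+\beta^2)-4h\alpha\beta}{(1-h^2)^2}=X^2+Y^2 .
\]
By the chain rule, the gradient terms of~(\ref{mid}) are exactly the first two squares in~(\ref{sos}). This proves the lemma.

\subsection{Polar interactions}

The spin-exchange part is
\begin{equation}\label{psi0}
\int\Big[|\nabla\psi_0|^2+(V-\mu+c_0n)|\psi_0|^2+c_2|u_1^*\psi_0+u_2\psi_0^*|^2\Big].
\end{equation}
For a half-quantum vortex its last term equals $c_2n|\psi_0|^2+\gamma f_1f_2\,\mathrm{Re}(e^{-i\varphi}\psi_0^2)$. In the expansion $\psi_0=\sum_kA_ke^{ik\varphi}$ it therefore couples $A_k$ only to $A_{1-k}$. The total diagonal potential is
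\begin{equation}\label{pot}
V-\mu+(c_0+c_2)n=U_2-mp-q+\gamma f_1^2=U_1+mp-q+\gamma f_2^2 .
\end{equation}
We replace the amplitudes by their moduli, with the least favourable relative phase, and use $k^2-1\ge(k-1)^2$ for $k\ge1$. It follows that~(\ref{psi0}) is at least
\begin{equation}\label{pairs}
2\pi\sum_{k\ge1}\Big[\Lambda\big(|A_k|,|A_{1-k}|\big)+(k-1)^2\int\frac{|A_k|^2+|A_{1-k}|^2}{\rho^2}\Big],
\end{equation}
where
\begin{equation}
\Lambda(A,B)=\mathcal M[A,B;\rho^{-2}-mp,-mp]-\int q(A^2+B^2).
\end{equation}
Condition~(\ref{split}) holds because $V_1-V_2=-2mp$.

\emph{Terminating half-quantum vortex:} For $m=-1$ the lemma applies with $r_1,r_2\ge0$, so
\begin{equation}\label{gap1}
\Lambda\ge-\int q(A^2+B^2).
\end{equation}

\emph{Crossing half-quantum vortex:} For $m=+1$ we use the last expression in~(\ref{pot}) for $A$ and the middle one for $B$. Then~(\ref{picone}) gives
\begin{equation}\label{gap2}
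\Lambda=\int\Big[f_1^2\Big|\nabla\frac A{f_1}\Big|^2+f_2^2\Big|\nabla\frac B{f_2}\Big|^2+\gamma(f_2A-f_1B)^2+(p-q)A^2-(p+q)B^2\Big].
\end{equation}
This is non-negative for $q\le-p$. Together with section~\ref{sec:two}, these bounds prove Result~2(a).

\emph{Vortices winding in both components:} Let $\ell_1\ell_2\neq0$, and let $\chi(\rho)$ fall linearly from $1$ to $0$ between $\rho_1$ and $2\rho_1$. The translation $\tau$ solves the linearized equations and is $O(1/\rho)$, so
\[
Q_1(\chi\tau)=\int|\nabla\chi|^2|\tau|^2=O(\rho_1^{-2}).
\]
Compare it with the perturbation $\tilde\tau$ defined by
\[
(a_1,b_1,a_2,b_2)=\big(|f_1'|,\ \ell_1f_1/\rho,\ -|f_2'|,\ -\ell_2f_2/\rho\big).
\]
Near the axis both $f_j'$ are positive. There $\tilde\tau$ displaces the two components in opposite directions, so it is admissible. Passing from $\tau$ to $\tilde\tau$ leaves the diagonal terms of~(\ref{Qk}) unchanged and does not increase the terms $-4\ell_ja_jb_j/\rho^2$. The remaining term gives
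\begin{equation}\label{unst}
Q_1(\chi\tilde\tau)\le Q_1(\chi\tau)-8g_{12}\int\chi^2f_1f_2\max(f_1'f_2',0).
\end{equation}
The last integral is positive and does not decrease with $\rho_1$. Hence $Q_1(\chi\tilde\tau)<0$ for large $\rho_1$, which proves Result~2(b). No planar Zeeman profile can therefore protect these vortices from the kind of core splitting seen in~\cite{blr}.

\subsection{FM interactions}\label{sec:fm}

Write $s=e^{i\varphi}(a+ib)$. Expanding~(\ref{K}) by means of~(\ref{F2}) and~(\ref{singlet}), we obtain the spin-exchange part
\begin{equation}
S=\int\Big[|\nabla s|^2+|\nabla t|^2+(U_2+q)|s|^2+U_2t^2+\gamma f_1^2(a^2+t^2)-2\gamma f_1f_2at\Big].
\end{equation}
It decouples into harmonics $(a\cos k\varphi,-b\sin k\varphi,t\cos k\varphi)$ and their rotated copies for $k\ge1$, and a part $S_0$ with $a,b,t$ independent of $\varphi$. The angular derivatives contribute $[(1+k^2)(a^2+b^2)-4kab+k^2t^2]/\rho^2$. Thus
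\begin{align}
S_0&=\mathcal M[t,a;0,\rho^{-2}+q]+\int\Big[f_2^2\Big|\nabla\frac b{f_2}\Big|^2+\Big(q+\frac1{\rho^2}\Big)b^2\Big],\\
S_1&=\mathcal M[t,a;\rho^{-2},q]+\int\Big[f_2^2\Big|\nabla\frac b{f_2}\Big|^2+qb^2+\frac{2(a-b)^2}{\rho^2}\Big],\\
S_k&\ge S_1+(k-1)^2\int\frac{a^2+b^2+t^2}{\rho^2}\qquad(k\ge2).
\end{align}
Since $V_1-V_2=q\ge0$, the lemma applies to both $S_0$ and $S_1$. Hence $S\ge0$, which proves Result~2(c).

This bound also holds for finite $R$, and we shall need its cases of equality. If $S_0=0$, then $b=0$, $Y=0$ and $\alpha$ is constant. So $(a,t)\propto(f_1,f_2)$, which is a change of the condensate phase. If $S_1=0$ and $q\not\equiv0$, we find in turn $b=0$, $a=0$ and, from $X=0$, $t=0$.

\section{Stabilization in a finite container}

In a finite container the vortex can lower its energy by drifting to the wall, unless rotation or pinning prevents it. For polar interactions, let $\ell_\pm$ be the windings of $\psi_\pm$ and define
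\begin{equation}
K_\Omega=K-\Omega\int\Psi^\dagger\hat J\Psi,\qquad
\hat J=-i\partial_\varphi-\frac{\ell_++\ell_-}{2}-\frac{\ell_+-\ell_-}{2}\hat F_z .
\end{equation}
This is the energy in the frame rotating at frequency $\Omega$, with $\mu$ and $p$ shifted by constants. At fixed atom number and magnetization the shifts only add a constant to the energy. Since $\hat J$ annihilates the vortex, that state is stationary for every $\Omega$. Strict minimality is understood in $H^1$, up to the condensate phase and spin rotations about $z$.

\medskip
\noindent\textbf{Result 3.} \emph{Fix $\mu$, the interactions and the profiles, and let $\Omega_c=\hbar/MR^2$, which is $2/R^2$ in our units.}

\emph{(a) Consider the terminating half-quantum vortex with $q<0$, or the crossing one with $q<-p$, on $0\le z\le L$. For each $\varepsilon>0$ there are $R_0,v_0>0$ such that, for $R\ge R_0$, the vortex is a strict local minimum of $K_\Omega$ if}
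\[
(1+\varepsilon)\Omega_c\le\Omega\le v_0/R,
\]
\emph{and is unstable if $0\le\Omega\le(1-\varepsilon)\Omega_c$.}

\emph{(b) A vortex with $\ell_1\ell_2\ne0$ is unstable for $|\Omega|\le v_0/R$ and all sufficiently large $R$.}

\emph{(c) For FM interactions and any pinning beam $W\not\equiv0$, the terminating singular vortex is a strict local minimum of $K$ for all sufficiently large $R$.}
\medskip

The frequency $\Omega_c$ is the familiar hydrodynamic threshold for a vortex in a uniform scalar superfluid~\cite{fetter}. Part~(a) shows that the interface does not shift it to leading order, even when the vortex ends inside the condensate.

On a bounded region the second-order change of the energy is the squared $H^1$ norm plus a compact form, and the energy is smooth on $H^1$. For strict minimality it therefore suffices to show that this change is positive apart from the two symmetry modes.

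\subsection{Polar interactions}

\emph{Spin exchange:} On $\psi_0$ we have $\hat J=-i\partial_\varphi-\frac12$. By~(\ref{gap1}) or~(\ref{gap2}), $\Lambda\ge q_0\int(A^2+B^2)$ with $q_0>0$ independent of $R$. The $k$th pair in~(\ref{pairs}) then has a gap of at least
\[
q_0+\frac{(k-1)^2}{R^2}-\Omega\Big(k-\frac12\Big)\ge q_0-\frac{\Omega^2R^2}{4}-\frac\Omega2 ,
\]
which is positive for small $v_0$ and large $R$.

\emph{Displacement of the vortex:} For the populated fields the form is $Q-\Omega\mathcal J$, where $\mathcal J=2\sum_j\int a_j\partial_\varphi b_j$. The harmonic $k=0$ is unaffected by rotation and was treated in section~\ref{sec:two}. After a rotation of the axes, a perturbation without $k=0$ part can be written as $d\,\tau+\eta$. Here $d$ is real, and $\eta$ is orthogonal to both transverse translations in the real $L^2$ product on $\rho<1$. For $\rho>1$ we write $\eta_j=u_j(\nu_j+i\theta_j)$ and define
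\begin{align}
\|\eta\|^2={}&\int_{\rho<1}\big(|\nabla\eta|^2+|\eta|^2\big)\nonumber\\
&+\int_{\rho>1}\Big[\sum_jf_j^2\big(|\nabla\nu_j|^2+|\nabla\theta_j|^2\big)+2\sum_{i,j}g_{ij}f_i^2f_j^2\nu_i\nu_j\Big],\label{norm}\\
\Theta^2={}&\int\bar f_1^2\,\theta_1(R,\varphi,z)^2\,d\varphi\,dz,\qquad \mathcal N=\pi\int_0^L\bar f_1^2\,dz .
\end{align}
Appendix~\ref{appB} shows that, uniformly in $\eta$ as $R\to\infty$,
\begin{equation}\label{coerc}
Q(\eta)\ge c\|\eta\|^2,\qquad Q(\eta)\ge\Theta^2-o(1)\|\eta\|^2,
\end{equation}
with a fixed $c>0$.

The translation $\tau$ solves the linearized equations, so the bilinear form $Q(\tau,\cdot)$ is an integral over the side wall. Since $f_j'=0$ there,
\begin{equation}\label{wall}
Q(\tau,\eta)=\int_{\rho=R}\Big[\frac{f_1^2\theta_1\sin\varphi}{R}+R\cos\varphi\sum_jf_jf_j''\nu_j\Big]d\varphi\,dz .
\end{equation}
For $\tau$ itself, $\nu_j=0$ and $\theta_1=-\sin\varphi/R$ on the wall. Also $\mathcal J(\tau)=-2\pi\int f_1f_1'\,d\rho\,dz$. Therefore
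\begin{equation}
Q(\tau)=-\frac{\mathcal N+o(1)}{R^2},\qquad \mathcal J(\tau)=-\mathcal N+o(1).
\end{equation}
Result~1(a), the trace inequality for $\nu_j$ and the Cauchy--Schwarz inequality give
\begin{gather*}
|Q(\tau,\eta)|\le\frac{\sqrt{\mathcal N}+o(1)}{R}\,\Theta+CR^{-3/2}\|\eta\|,\\
|\mathcal J(\eta)|\le CR\|\eta\|^2,\qquad |\mathcal J(\tau,\eta)|\le C\sqrt{\ln R}\,\|\eta\| .
\end{gather*}
The last bound holds because $\rho f_j'$ and $f_1/\rho$ have squared $L^2$ norms $O(\ln R)$.

Fix a small $\delta>0$ and add the inequalities~(\ref{coerc}) with weights $\delta$ and $1-\delta$. Choose $v_0$ so that $\Omega|\mathcal J(\eta)|\le\delta c\|\eta\|^2/4$. Completing the squares in $\Theta$ and in $\|\eta\|$, we obtain
\begin{align}
(Q-\Omega\mathcal J)(d\,\tau+\eta)\ge\frac{\delta c}{4}\|\eta\|^2+d^2\Big[&(\mathcal N-o(1))\Omega-\frac{\mathcal N+o(1)}{R^2}\Big(1+\frac1{1-\delta}\Big)\nonumber\\
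&-C_\delta\big(R^{-3}+\Omega^2\ln R\big)\Big].
\end{align}
In the stated range $\Omega\ln R\to0$. The bracket is thus positive for $\Omega\ge2(1+\varepsilon)/R^2$, if we first take $\delta$ small and then $R$ large.

\emph{Sharpness:} Take $\nu_j=\theta_2=0$ and $\theta_1=-\rho\sin\varphi/R^2$ throughout the container. This is the phase induced by the image vortex. Equation~(\ref{wall}) does not require orthogonality, and we find
\[
Q(\eta)=\int f_1^2|\nabla\theta_1|^2=\frac{\mathcal N+o(1)}{R^2},\qquad Q(\tau,\eta)=-\frac{\mathcal N+o(1)}{R^2}.
\]
Moreover $\mathcal J(\tau+\eta)=-2\pi\int f_1f_1'(1+\rho^2/R^2)\,d\rho\,dz=-\mathcal N+o(1)$. For bounded $\Omega R^2$ it follows that
\begin{equation}
(Q-\Omega\mathcal J)(\tau+\eta)=\mathcal N\Big(\Omega-\frac2{R^2}\Big)+o(R^{-2}),
\end{equation}
which completes the proof of~(a).

For~(b), keep the compactly supported perturbation in~(\ref{unst}) fixed. By Result~1(a), its energy tends to the negative slab value as $R\to\infty$ and $\Omega\to0$.

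\subsection{FM interactions}

With $W\not\equiv0$ the form~(\ref{Q1}) has no zero mode. Appendix~\ref{appB} then gives $Q(\eta)\ge c\|\eta\|^2$ for large $R$ and all $\eta$ without $k=0$ part. Since $u_2$ is real, the only zero mode of $Q$ with $k=0$ is the phase of $u_1$, which is a spin rotation about $z$. By section~\ref{sec:fm}, the only zero mode of $S$ is the condensate phase. This proves~(c). The minimum is non-degenerate modulo symmetries, so at fixed $R$ the implicit function theorem continues it to sufficiently small non-zero $p$ and $\Omega$.

\subsection{Conservation laws and higher spin}

\emph{Conserved magnetization and dynamics:} A local minimum remains one when the atom number and magnetization are constrained. The unstable perturbations above have $k=1$ and preserve both quantities to first order, so the constraints do not remove them. Furthermore, near each minimum the excess energy controls the squared $H^1$ distance from its symmetry orbit. A state that starts close therefore stays close under any $H^1$-continuous evolution that does not increase the energy, whether conservative or dissipative.

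\emph{Arbitrary spin:} Consider a spin-$F$ BEC with rotationally invariant contact interactions, in which only the sublevels $\pm F$ are populated. Collisions conserve the spin projection. Hence the energy of these two sublevels has the form~(\ref{E}), and no interaction term contains exactly one amplitude from the other sublevels. Assume $0<g_{12}<g$ and $\bar f_j>0$.

Lowering $q$ by a constant $q_1$ and $\mu$ by $F^2q_1$ leaves~(\ref{E}) unchanged, and raises every other sublevel by at least $(2F-1)q_1$. The remaining potentials and couplings of those sublevels are bounded uniformly in $R$. Rotation, combined with the centrifugal energy, lowers them by at most $\Omega^2R^2/4$ for a half-quantum vortex. For sufficiently large $q_1$ the spin-exchange part is therefore positive, and both half-quantum vortices obey the conclusions of Results~2(a) and~3(a). The instabilities~2(b) and~3(b) hold for every $q_1$.

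For spin 2, in the notation of~\cite{baio}, $g=c_0+4c_1$ and $g_{12}=c_0-4c_1+2c_2/5$. The result then describes half-quantum vortices that cross or end on an interface between the biaxial-nematic and FM phases.

\section{Concluding remarks}

We have shown that three vortex connections at a Zeeman-induced interface are exact, energetically stable states for planar interfaces of any width and profile that satisfy the conditions in table~\ref{tab}. For polar interactions, we have also shown that axisymmetric two-component vortices winding in both components are always unstable. The insensitivity to the interface width observed numerically in~\cite{blr} has a simple counterpart here: the identities~(\ref{Q1}) and~(\ref{sos}) contain no derivatives of the interface profile.

Several questions remain open. Our minima are local, and we have not estimated the constants $R_0$ and $v_0$, which depend on the profiles. Radial harmonic confinement is not covered, nor are coreless vortices, monopoles, or windings $(\ell,0)$ with $|\ell|\ge2$. The shifts simulated in~\cite{blr} satisfy our conditions for the terminating half-quantum vortex. They violate $q\le-p$, so our result for the crossing vortex concerns a different range of $q$. Finally, a large linear shift with FM interactions makes all three amplitudes independent, and the sign structure of~(\ref{Q1}) is then lost.

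\appendix

\section{Construction of the vortex states}\label{appA}

We prove Result~1, using standard elliptic estimates and maximum principles~\cite{gt}. Even reflection in $z=0$ and $z=L$ removes the edges of the cylinder.

\emph{Existence:} For finite $R$, the energy $E$ has a minimizer of the form~(\ref{ansatz}) with $f_j\ge0$. The maximum principle gives $gf_j^2\le\max|V_j|$. The function $f_j/\rho^{|\ell_j|}$ solves a Schr\"odinger equation with potential $U_j$ in $2|\ell_j|+2$ transverse dimensions. It is therefore regular, and either positive or identically zero.

Let $e$ be the energy per unit area of $(\bar f_1,\bar f_2)$, and let $e_1>e$ be the minimum with one field absent. The trial state $f_j=\min(\rho,1)\bar f_j$ has energy $\pi R^2e+O(\ln R)$. Any state with a field absent has energy at least $\pi R^2e_1$. Both fields are thus present for large $R$.

\emph{Comparison of solutions:} We use a weighted version of the Brezis--Oswald argument~\cite{bo}. Let $f$ and $\tilde f$ be positive solutions of~(\ref{GP}) whose external and centrifugal potentials differ by $w_j$. Put $\lambda_j=\ln(f_j/\tilde f_j)$ and $D_j=f_j^2-\tilde f_j^2$. Then
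\[
\nabla\cdot(f_j\tilde f_j\nabla\lambda_j)=f_j\tilde f_j\Big(w_j+\sum_ig_{ij}D_i\Big).
\]
Multiplying by $2\chi^2\sinh\lambda_j$, for a weight $\chi$, and integrating gives
\[
\int\chi^2\Big[\sum_j(f_j^2+\tilde f_j^2)|\nabla\lambda_j|^2+\sum_{i,j}g_{ij}D_iD_j\Big]
=-\sum_j\int D_j\big(\chi^2w_j+2\chi\nabla\chi\cdot\nabla\lambda_j\big).
\]
If $\tilde f_j$ is bounded below on the support of $\nabla\chi$, Young's inequality yields
\begin{equation}\label{cacc}
\int\chi^2|D|^2\le C\int\big(\chi^2|w|^2+|\nabla\chi|^2|D|^2\big).
\end{equation}
For $w=0$ this proves uniqueness. We take $\chi=1$ for finite $R$, and $\chi=\min(1,e^{-\kappa(\rho-1)})$ with small $\kappa$ in the slab.

\emph{Decay:} Take $\tilde f=\bar f$, so that $|w|\le C/\rho^2$. For a transverse position $\mathbf x_0$ at a large radius $\rho_0\le R$, choose $\chi=\chi_0(\rho)e^{-\kappa|\mathbf x_\perp-\mathbf x_0|}$, where $\chi_0$ rises from $0$ to $1$ between $\rho_0/2$ and $\rho_0/2+1$. For small fixed $\kappa$, the gradient of the exponential is absorbed on the left of~(\ref{cacc}). Since $D$ is bounded,
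\[
\int\chi^2|D|^2\le C\rho_0^{-4}+C\rho_0e^{-\kappa\rho_0}.
\]
Hence $f-\bar f$ is $O(\rho_0^{-2})$ in $L^2$ on $|\mathbf x_\perp-\mathbf x_0|<1$. It solves a linear elliptic system with uniformly Lipschitz coefficients and source $-w_jf_j$, so the same bound holds in $C^2$. The uniform estimates give locally convergent subsequences as $R\to\infty$. Each limit inherits the decay, is therefore positive, and is unique by~(\ref{cacc}). This proves existence in the slab and part~(a).

\emph{Monotonicity:} Let $(\ell_1,\ell_2)=(1,0)$ and $R<\infty$, and put $y_1=f_1'$, $y_2=-f_2'$. Equation~(\ref{tr1}) becomes
\begin{align*}
(H_1+\rho^{-2}+2gf_1^2)y_1-2g_{12}f_1f_2y_2&=(2\rho^{-3}-W')f_1>0,\\
(H_2+\rho^{-2}+2gf_2^2)y_2-2g_{12}f_1f_2y_1&=0 .
\end{align*}
Both $y_j$ vanish at $\rho=R$. Near the axis, $y_1>0$ and $y_2=O(\rho)$. We may thus test with the negative parts $y_j^-=\max(-y_j,0)$. Using $H_j\ge0$, we obtain
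\[
\int\Big[\sum_j(\rho^{-2}+2gf_j^2)(y_j^-)^2-4g_{12}f_1f_2y_1^-y_2^-\Big]\le0 .
\]
Since $g>g_{12}$, this forces $y_j\ge0$, which persists for $R=\infty$. The strong maximum principle applied to the two equations in turn gives $y_1>0$ and $y_2>0$. This proves~(b).

\emph{Ordering:} Equation~(\ref{heq}) follows from~(\ref{GP}) alone, with $r_1+r_2=r=\rho^{-2}+V_1-V_2>0$. Testing it with $\max(h-1,0)$ gives $h\le1$ for finite $R$, and hence in the slab. It can also be written as
\[
-\nabla\cdot\big[f_2^2\nabla(1-h)\big]+\gamma f_2^4h(1+h)(1-h)=rf_2^2h .
\]
The right-hand side is positive for $\rho>0$, so the strong maximum principle gives $h<1$ there. On the axis $h=0$. This proves~(c).

\section{Uniform bounds for wide containers}\label{appB}

We prove~(\ref{coerc}). By Result~1, the $f_j$ are bounded above and below on $\rho\ge1$, uniformly for large $R$. Applying~(\ref{picone}) in that region gives
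\begin{equation}\label{dec}
Q(\eta)=\|\eta\|^2+\mathcal B(\eta).
\end{equation}
The remainder $\mathcal B$ consists of the term $4\int_{\rho>1}f_1^2\nu_1\partial_\varphi\theta_1/\rho^2$ and of integrals over $\rho<1$ and over the surface $\rho=1$. The latter two are quadratic in $\eta$, have bounded coefficients and contain no derivatives. The contribution to $\mathcal B$ from $\rho>\rho_1$ is at most $C\|\eta\|^2/\rho_1$.

Since $\theta_j$ has zero angular mean, the norm controls $\int_{\rho>1}\theta_j^2/\rho^2$. In the slab, compactly supported perturbations that vanish near the axis are therefore dense, and~(\ref{dec}) extends $Q$ continuously to all $\eta$ of finite norm. By Fatou's lemma, (\ref{Q1}) and~(\ref{high}) remain valid as lower bounds. The extended form $Q_\infty$ is thus non-negative. It vanishes only on translations, and only at zero if $W\not\equiv0$.

Now take $R_n\to\infty$ and perturbations $\eta_n$ of unit norm. A subsequence converges weakly in $H^1$ on bounded sets to some $\eta$ of finite norm. Compactness of the local embeddings and traces, the tail bound above and Result~1(a) imply $\mathcal B(\eta_n)\to\mathcal B(\eta)$. Let
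\[
T_n=\int_{\rho>\sqrt{R_n}}f_1^2|\nabla\theta_{1,n}|^2 .
\]
This part of $\|\eta_n\|^2$ eventually lies outside any bounded set. Lower semicontinuity on bounded sets then gives
\begin{equation}\label{lsc}
\liminf_n\,[Q(\eta_n)-T_n]\ge Q_\infty(\eta)\ge0 .
\end{equation}

Suppose that the first bound in~(\ref{coerc}) fails, so that $\limsup Q(\eta_n)\le0$ along some such sequence. Then $Q_\infty(\eta)=0$. Either the orthogonality to translations, which passes to the limit, or the assumption $W\not\equiv0$ forces $\eta=0$. But then~(\ref{dec}) gives $Q(\eta_n)\to1$, a contradiction.

For the second bound, each harmonic $k\ge1$ of $\theta_1$ satisfies
\[
\int_{\sqrt R}^R\Big(\theta'^2+\frac{k^2\theta^2}{\rho^2}\Big)\rho\,d\rho\ge\tanh\big(\tfrac12\ln R\big)\,\theta(R)^2 .
\]
The minimum is attained for $k=1$ and $\theta\propto\cosh\ln(\rho/\sqrt R)$. Since $f_1^2=\bar f_1^2[1+O(1/R)]$ in this range, $T_n\ge(1-o(1))\Theta_n^2$. As $T_n\le1$, (\ref{lsc}) gives $\liminf[Q(\eta_n)-\Theta_n^2]\ge0$. Every sequence has a subsequence with this property, which proves the second bound.

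\end{document}
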